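\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:criterion}}
\newtheorem*{introC}{Corollary~\ref{cor:hessian}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\sbr}{sbr}
\DeclareMathOperator{\smr}{smr}
\DeclareMathOperator{\Spec}{Spec}

\title{Comon's conjecture for small border rank}
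\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The border rank version of Comon's conjecture asserts that the border rank of a symmetric tensor equals its symmetric border rank. We prove it for all complex tensors of order $d$ and border rank at most $d+1$, in any number of variables. We also prove it whenever, for some $m<d$, the border rank exceeds the catalecticant rank of a general $m$-th derivative by less than $m$. This covers forms in $n$ variables with nonzero Hessian and border rank at most $n+d-3$. In these ranges both border ranks equal the smoothable rank, and for that statement the bound $d+1$ is optimal. We obtain similar results for partially symmetric and for real tensors.
\end{abstract}
\maketitle

\section{Introduction}

A symmetric tensor $F$ of order $d$ is a point of the ambient spaces of both a Segre variety and a Veronese variety, so it has two border ranks. The \emph{border rank} $\br(F)$ is the least $r$ such that $F$ is a limit of sums of $r$ tensors of rank one. The \emph{symmetric border rank} $\sbr(F)$ is the least such $r$ when the summands have to be symmetric. A third invariant is the \emph{smoothable rank} $\smr(F)$, the least length of a smoothable subscheme of the Veronese variety whose span contains $F$. One always has
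\[
\br(F)\ \leq\ \sbr(F)\ \leq\ \smr(F).
\]

Comon conjectured that the rank of a symmetric tensor equals its symmetric rank \cite{CGLM}. Zhang, Huang and Qi proved this when the rank is at most the order \cite{ZHQ}, and Friedland proved it when the rank exceeds the number of essential variables by at most one \cite{Friedland}. For counterexamples we refer to the work of Shitov, beginning with \cite{Shitov}. The border version, $\br(F)=\sbr(F)$, is discussed by Buczy\'nski, Ginensky and Landsberg in \cite{BGL} and is Problem~25 in \cite{Shitov}. Geometrically it says that the space of symmetric tensors cuts out the secant varieties of the Veronese on those of the Segre.

Less is known about the border version. The equality holds when $\sbr(F)$ is detected by a flattening, which is the case for binary forms. Seigal proved it for cubic surfaces \cite{Seigal}. The work closest to ours is that of Ma\'ndziuk and Ventura \cite{MV}. Using border apolarity, they treat concise tensors in $n$ variables of \emph{minimal} border rank, that is of border rank $n$. They prove the conjecture for several classes of these, including the tame ones and all those with $n\leq d+1$. To our knowledge, the border analogue of the theorem of Zhang, Huang and Qi was open. Flattenings cannot prove it. The equations they produce vanish on cactus varieties \cite{Galazka}, and for $r\geq14$, at least seven variables and large $d$, these are strictly larger than the secant varieties of the Veronese \cite{BB14}.

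We use no equations, and work directly with a family of decompositions converging to $F$. In a suitable affine chart, the coordinates of a sum of $r$ rank one tensors are mixed moments of functions on a set with $r$ elements. This is the reading used for secant lines by Micha\l ek, Oeding and Zwiernik \cite{MOZ}. In a family, the products of these functions span lattices of rank at most $r$ over a ring of power series. If the chart is general, then only a few factors are needed to generate such a lattice, and the remaining factors act on it by endomorphisms. This is a variant, over a valuation ring, of the rank concentration of Agrawal, Saha and Saxena \cite{ASS}. The symmetry of $F$ then allows us to copy one of the remaining factors into all positions, one position at a time.

Our first result removes the assumption of minimal border rank from the case $n\leq d+1$ of \cite{MV}.

\begin{introA}
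Let $F$ be a complex symmetric tensor of order $d\geq3$. If $\br(F)\leq d+1$, then $\br(F)=\sbr(F)=\smr(F)$.
\end{introA}

We derive it from a criterion that also applies to much larger border ranks. Let $h_m(F)$ be the largest rank of a catalecticant matrix of $\partial_{a_1}\cdots\partial_{a_m}F$, for general directions $a_1,\dots,a_m$.

\begin{introB}
Let $F$ be a real or complex symmetric tensor of order $d$. If $\br(F)<h_m(F)+m$ for some $1\leq m\leq d-1$, then $\br(F)=\sbr(F)$. Over $\C$ this number also equals $\smr(F)$.
\end{introB}

The case $m=d-2$ has the following consequence.

\begin{introC}
If $F$ is a form of degree $d\geq3$ in $n$ variables with nonzero Hessian determinant and $\br(F)\leq n+d-3$, then $\br(F)=\sbr(F)$.
\end{introC}

For $d\geq4$ this proves the case of nonzero Hessian of \cite[Conjecture~8.2]{Friedland}, which concerns border rank at most $n+1$. The equality with the smoothable rank fails if the bound in either theorem is relaxed by one (Example~\ref{ex:wild}). We do not decide whether $\br(F)=\sbr(F)$ for arbitrary $F$, and we do not claim that our ranges are the largest in which this equality holds.

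The paper is organized as follows. Section~\ref{sec:lattices} attaches lattices to an approximate decomposition. In Section~\ref{sec:symm} we use them to make the decomposition symmetric. The criterion is deduced in Section~\ref{sec:criterion}. Section~\ref{sec:main} treats border rank at most $d+1$, where ternary forms need a separate argument. Section~\ref{sec:general} concerns partially symmetric and real tensors. The ground field $\kk$ is $\R$ or $\C$, limits are taken in the Euclidean topology, and the tensors whose border rank we study are nonzero.

\section{Presentations and their lattices}\label{sec:lattices}

In this section we encode an approximate decomposition by linear maps to an algebra. We regard a tensor as a multilinear form $T\colon\prod_{j\in I}V_j\to\kk$, where $I$ is a finite set and the spaces $V_j$ have finite dimension. We say that $T$ is \emph{symmetric in} $D\subseteq I$ if the spaces $V_j$, $j\in D$, are all the same and $T$ is invariant under permutations of these arguments.

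Put $\cO=\kk[[\eps]]$ and $K=\kk((\eps))$. The space $K^r$ is an algebra under coordinatewise multiplication.

\begin{defn}[Presentation]
A \emph{presentation} of $T$ of length $r$ consists of a $K$-linear functional $\lambda\colon K^r\to K$ and $\kk$-linear maps $\varphi_j\colon V_j\to K^r$, none of whose coordinates vanishes identically, such that
\[
\lambda\Big(\prod_{j\in I}\varphi_j(x_j)\Big)\ \in\ T\big((x_j)_{j\in I}\big)+\eps\cO\qquad\text{for all }x_j\in V_j.
\]
It is \emph{symmetric in} $D$ if the maps $\varphi_j$, $j\in D$, coincide.
\end{defn}

It is standard that $\br(T)$ is the least length of a presentation of $T$; see \cite[Ch.~20]{BCS} for $\kk=\C$. The following argument works for both fields. A limit of tensors of rank at most $r$ is the endpoint of a semialgebraic arc of such tensors. This arc lifts to a semialgebraic arc of decompositions, whose coordinates become Laurent series after a substitution $\eps\mapsto\eps^N$. Conversely, truncating the series in a presentation at a high order gives an actual limit. In the same way, symmetric and partially symmetric border ranks are the least lengths of presentations with the corresponding symmetry.

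Multiplying a map $\varphi_j$ by a unit of $K^r$ can be compensated by a change of $\lambda$. Thus, given vectors $a_j\in V_j$ for which all $\varphi_j(a_j)$ are units, we may divide each $\varphi_j$ by $\varphi_j(a_j)$ and assume that
\[
\varphi_j(a_j)=1\qquad\text{for all }j\in I.
\]
We call this \emph{normalizing} at the base point $a=(a_j)_{j\in I}$.

\begin{defn}[Lattices, $L_j$, $M_C$, $\rho$]
A \emph{lattice} is a finitely generated $\cO$-submodule of $K^r$. The product of two lattices is the $\cO$-span of the products of their elements. For a normalized presentation, $L_j$ is the $\cO$-span of $\varphi_j(V_j)$, and
\[
M_C:=\prod_{j\in C}L_j\quad\text{for }C\subseteq I,\qquad M_\emptyset:=\cO\cdot1.
\]
For lattices $N\subseteq N'$ we write $\rho(N,N')$ for the dimension of the image of $N$ in the $\kk$-vector space $N'/\eps N'$.
\end{defn}

A lattice is free of rank at most $r$, so $\rho(N,N')\leq r$. Since $1\in L_j$, we have $M_C\subseteq M_{C'}$ whenever $C\subseteq C'$. By the definition of a presentation, $\lambda(M_I)\subseteq\cO$.

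\begin{exmp}\label{ex:W}
Let $V_j=\kk^2$ for $j=1,\dots,d$, and let $T=\sum_jy_j\prod_{i\neq j}x_i$. It has the presentation
\[
\varphi_j(x,y)=(x+\eps y,\ x),\qquad\lambda(s,t)=(s-t)/\eps,
\]
which is normalized at $a_j=(1,0)$. Each $L_j$ is the algebra $B=\cO(1,1)+\cO(\eps,0)$, and $B/\eps B\simeq\kk[t]/(t^2)$. The functional $\lambda$ takes values in $\cO$ on $B$, but not on $\cO^2$.
\end{exmp}

Part (2) of the next lemma says that if a factor is needed to generate $M_C$, then this is already visible on $L_j$ alone. It is important here that the vectors $a_j$ are chosen independently, even when $T$ is symmetric.

\begin{lem}\label{lem:general}
Fix a presentation of a tensor that is symmetric in $D$. For all base points $a$ in a nonempty Zariski open set, the presentation can be normalized at $a$ and then has the following properties.
\begin{enumerate}
\item We have $L_j\subseteq\cO^r$ for all $j\in I$, and $\varphi_j(a_i)$ is a unit of $\cO^r$ for all $i,j\in D$.
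\item If $j\in C\subseteq I$ and $M_{C\setminus j}\neq M_C$, then $L_j\not\subseteq M_{C\setminus j}+\eps M_C$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $\varphi_j$ denotes the map before normalization. The order in $\eps$ of a given coordinate of $\varphi_j(x)$ takes its minimal value for all $x$ outside a hyperplane of $V_j$. Choose $a_j$ outside these $r$ hyperplanes. For $j\in D$, choose every $a_i$ with $i\in D$ outside them too. This gives (1).

For (2) it is enough to treat one pair $j\in C$. Let $\Lambda$ be the $\cO$-span of the products $\prod_{i\in C}\varphi_i(x_i)$, and let
\[
\pi\colon\bigotimes_{i\in C}V_i\longrightarrow E:=\Lambda/\eps\Lambda
\]
be the induced surjection. Put
\[
U(a)=\pi\Big(a_j\otimes\bigotimes_{i\in C\setminus j}V_i\Big),\qquad
U'(a)=\pi\Big(V_j\otimes\bigotimes_{i\in C\setminus j}a_i\Big).
\]
Division by $\prod_{i\in C}\varphi_i(a_i)$ identifies $\Lambda$ with $M_C$. It identifies $U(a)$ and $U'(a)$ with the images of $M_{C\setminus j}$ and $L_j$ in $M_C/\eps M_C$.

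Let $e$ be the maximal dimension of $U(a)$. If $e=\dim E$, then $U(a)=E$ on a nonempty open set, and there $M_{C\setminus j}=M_C$ by Nakayama's lemma. Suppose that $e<\dim E$. The space $U(a)$ depends only on $a_j$; fix $a_j$ so that its dimension is $e$. As the other $a_i$ vary, the spaces $U'(a)$ span $E$, so one of them is not contained in $U(a)$. Hence the open condition $\dim(U(a)+U'(a))>e$ is satisfied somewhere. It implies $U'(a)\not\subseteq U(a)$.
\end{proof}

\section{Symmetrizing a presentation}\label{sec:symm}

We now show that a sufficiently short presentation can be made symmetric without changing its length. Let $L\subseteq\cO^r$ be a lattice containing $1$, and let $B=\bigcup_kL^k$ be the $\cO$-algebra it generates. It is contained in $\cO^r$, so it is a lattice. If $b=(b_1,\dots,b_r)\in B$ is a unit of $\cO^r$, then it is a unit of $B$, because the relation $\prod_s(b-b_s\cdot1)=0$ has an invertible constant term.

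A lattice $N$ is \emph{$L$-stable} if $LN\subseteq N$, that is, if it is a $B$-module. The product of an $L$-stable lattice with any lattice is $L$-stable.

\begin{lem}\label{lem:stable}
Let $N\subseteq N'$ be lattices, with $N'$ being $L$-stable. Then $NL^k$ is $L$-stable for all $k\geq r-\rho(N,N')$.
\end{lem}

\begin{proof}
Consider the $B$-module $E=NB/\eps NB$, of dimension at most $r$, and let $E_k$ be the image of $NL^k$ in it. Since $NB\subseteq N'$, the map $N\to N'/\eps N'$ factors through $E$. Thus $\dim E_0\geq\rho(N,N')$. We have $E_{k+1}=LE_k\supseteq E_k$ and $\bigcup_kE_k=E$, so the chain increases strictly until it reaches $E$. Therefore $E_k=E$ for $k\geq r-\rho(N,N')$, and Nakayama's lemma gives $NL^k=NB$.
\end{proof}

The following lemma is the only place where the symmetry of $T$ is used.

\begin{lem}\label{lem:replace}
Let $T$ be symmetric in $\{j,w\}$, where $j\neq w$, and consider a normalized presentation of $T$. Assume that $L_w\subseteq\cO^r$, that $u=\varphi_w(a_j)$ is a unit of $\cO^r$, and that $M_{I\setminus\{j,w\}}$ is $L_w$-stable. Then replacing $\varphi_j$ by $u^{-1}\varphi_w$ gives a normalized presentation of $T$, with the same $\lambda$ and the same base point.
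\end{lem}

\begin{proof}
Put $N=M_{I\setminus\{j,w\}}$. The value of $T$ does not change if the arguments $(x_j,a_j)$ in the positions $(j,w)$ are exchanged. As $\varphi_j(a_j)=1$, this gives
\[
\lambda\big((u\varphi_j(x_j)-\varphi_w(x_j))\,\nu\big)\in\eps\cO
\]
for all products $\nu=\prod_{i\neq j,w}\varphi_i(x_i)$, and hence for all $\nu\in N$. Both $u^{-1}$ and $\varphi_w(x_w)$ belong to the algebra generated by $L_w$, and $N$ is a module over this algebra. So we may take $\nu=u^{-1}\prod_{i\neq j}\varphi_i(x_i)$, and we obtain
\[
\lambda\Big(\big(\varphi_j(x_j)-u^{-1}\varphi_w(x_j)\big)\prod_{i\neq j}\varphi_i(x_i)\Big)\in\eps\cO.
\]
Thus the new maps present $T$. Finally, $u^{-1}\varphi_w(a_j)=1$.
\end{proof}

Lower bounds for $\rho$ will come from flattenings, through the following observation.

\begin{lem}\label{lem:pairing}
Let $N\subseteq N'$ and $N''$ be lattices with $\lambda(N'N'')\subseteq\cO$. Then $\rho(N,N')$ is at least the rank of the bilinear form $N\times N''\to\kk$ given by $(\nu,\nu'')\mapsto\lambda(\nu\nu'')\bmod\eps$.
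\end{lem}

\begin{proof}
The form vanishes on $(N\cap\eps N')\times N''$.
\end{proof}

Let $T$ be symmetric in $D$. Consider a partition
\begin{equation}\label{eq:partition}
I=P\sqcup Q\sqcup X,\qquad X\subseteq D,\qquad Q\cap D\neq\emptyset,
\end{equation}
in which $P$ may be empty. Substituting general vectors $a_j$ for the arguments in $X$ turns $T$ into a bilinear form on $\bigotimes_{j\in P}V_j\times\bigotimes_{j\in Q}V_j$. Let $h$ be its rank and let $m=|X|$.

\begin{prop}\label{prop:symm}
Consider a presentation of $T$ of length $r<h+m$, normalized at a general base point. There is an index $w\in X$ such that replacing every $\varphi_j$, $j\in D$, by $\varphi_w$ and changing $\lambda$ suitably gives a presentation of $T$. If $D=I$ has $d$ elements, then moreover $L_w^d$ is $L_w$-stable.
\end{prop}

\begin{proof}
We assume that the base point satisfies Lemma~\ref{lem:general} and attains the rank $h$. The symbols $L_j$ and $M_C$ always refer to the initial normalized presentation. Put $q=|Q\cap D|\geq1$, $Q'=Q\setminus D$ and $M=M_{P\cup X}$.

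We first choose $w$. We have $\lambda(MM_Q)\subseteq\cO$. Since $\varphi_j(a_j)=1$ for $j\in X$, the form induced by $\lambda$ on $M_P\times M_Q$ has rank $h$. By Lemma~\ref{lem:pairing}, $\rho(M_P,M)\geq h$. Let $\{j_1,\dots,j_s\}$ be a subset of $X$, minimal under inclusion, such that $M_C=M$ for $C=P\cup\{j_1,\dots,j_s\}$. Put $C_t=P\cup\{j_1,\dots,j_t\}$. By minimality and Lemma~\ref{lem:general}(2), the lattice $L_{j_t}$ is not contained in $M_{C_{t-1}}+\eps M$. It is contained in $M_{C_t}$, so
\begin{equation}\label{eq:growth}
\rho(M_{C_t},M)\geq h+t\qquad\text{for }0\leq t\leq s.
\end{equation}
In particular $s\leq r-h<m$, and we can pick $w\in X\setminus C$. Let $L=L_w$ and let $B$ be the algebra generated by $L$. Then $LM=M_{C\cup w}\subseteq M$, so $M$ is $L$-stable.

We now apply Lemma~\ref{lem:replace} to the indices $j\in D\setminus w$, one after another. The map $\varphi_w$ never changes, so by Lemma~\ref{lem:general}(1) only one condition has to be checked each time: the product of the current lattices over $I\setminus\{j,w\}$ must be $L$-stable. For this it suffices that some subproduct is $L$-stable. Once $j$ has been treated, its lattice is $L$ times a unit of $B$. Such units do not affect stability.

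\smallskip
\emph{Step 1: the indices in $D\setminus(C\cup\{w\})$.} For each of them, $M_C=M$ is a stable subproduct.

\smallskip
\emph{Step 2: the indices $j_s,j_{s-1},\dots,j_1$, in this order.} When we come to $j_t$, the indices in
\[
\big((Q\cap D)\cup X\big)\setminus\{w,j_1,\dots,j_t\}
\]
have been treated. There are $q+m-t-1\geq m-t$ of them. The maps indexed by $C_{t-1}$ are still the initial ones. So, up to a unit, $M_{C_{t-1}}L^{m-t}$ is a subproduct. By \eqref{eq:growth},
\[
r-\rho(M_{C_{t-1}},M)\leq(h+m-1)-(h+t-1)=m-t,
\]
and this subproduct is stable by Lemma~\ref{lem:stable}.

\smallskip
\emph{Step 3: the indices in $P\cap D$.} Let $N$ be the product of the current lattices over $Q$. It equals $L^qM_{Q'}$ up to a unit of $B$, so it is contained in the stable lattice $N'=BM_{Q'}$. Since $BM_P\subseteq M$, we have
\[
\lambda(N'M_P)\subseteq\lambda(MM_{Q'})\subseteq\cO.
\]
The current maps form a presentation of $T$ normalized at the same base point, and those indexed by $P$ are the initial ones. Hence the form induced on $N\times M_P$ has rank $h$, and $\rho(N,N')\geq h$ by Lemma~\ref{lem:pairing}. As $r-h\leq m-1$, Lemma~\ref{lem:stable} shows that $NL^{m-1}$ is stable. Up to a unit, this is the product of the current lattices over $(Q\cup X)\setminus\{w\}$. It serves as a stable subproduct for every $j\in P\cap D$.

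\smallskip
Now every $\varphi_j$ with $j\in D$ is a unit times $\varphi_w$, and we move these units into $\lambda$. If $D=I$, then $Q'$ is empty and Step~3 shows that $L^{q+m-1}$ is stable. Hence so is $L^d$.
\end{proof}

\begin{rem}
The inequality $r<h+m$ cannot be weakened. For $d\geq3$, the tensor of Example~\ref{ex:W} has a presentation of length $d$ given by its $d$ monomials. If $P$ and $Q$ are singletons, then $h+m=2+(d-2)=d$. Each coordinate of each map $\varphi_w$ is $x$ or $y$, and $x^{d-1}y$ is not a limit of linear combinations of $x^d$ and $y^d$.
\end{rem}

\section{The border rank of a symmetric tensor}\label{sec:criterion}

In this section we specialize to a symmetric $d$-linear form $F$ on a vector space $V$. Let $S=\bigoplus_kS_k$ be the symmetric algebra of $V$, which is the homogeneous coordinate ring of $\P(V^*)$. We view $F$ as a linear functional on $S_d$, and also as the polynomial $x\mapsto F(x^d)$ on $V$. For $g\in S_k$, the functional $F_g:=F(g\,\cdot\,)$ on $S_{d-k}$ is, up to a nonzero constant, the derivative of $F$ by $g$.

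\begin{defn}[$h_m$, $\smr$]
For general $a_1,\dots,a_m\in V$, we let $h_m(F)$ be the largest rank of the catalecticant pairings
\[
S_p\times S_q\to\kk,\qquad(f,g)\mapsto F(a_1\cdots a_mfg),\qquad p+q=d-m.
\]
For $\kk=\C$, the smoothable rank $\smr(F)$ is the least length of a smoothable finite subscheme $Z\subseteq\P(V^*)$ such that $F$ vanishes on the degree $d$ part of the ideal of $Z$.
\end{defn}

The span of a flat limit of finite sets is contained in the limit of their spans, which gives $\sbr(F)\leq\smr(F)$. The next lemma is a converse. Its last assertion is known, see \cite{BB14}.

\begin{lem}\label{lem:smoothable}
Let $\kk=\C$. Consider a presentation of $F$ of length $r$ in which all maps equal $\varphi$. Assume that $\varphi(a)=1$ for some $a\in V$ and that the $\cO$-span $L$ of $\varphi(V)$ lies in $\cO^r$. If $L^d$ is $L$-stable, then $\smr(F)\leq r$. In particular, $\sbr(F)\leq d+1$ implies $\smr(F)=\sbr(F)$.
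\end{lem}

\begin{proof}
The algebra $B$ generated by $L$ is a quotient of $\cO\otimes S/(a-1)$, and it is free over $\cO$ of some rank $r'\leq r$. So $\Spec B$ is a flat family of subschemes of length $r'$ of $\P(V^*)$. Its generic fiber is reduced, because $B\otimes_\cO K$ is a subalgebra of $K^r$. Hence its special fiber $Z=\Spec B/\eps B$ is smoothable.

By assumption $B=L^d$. Therefore $\lambda(B)\subseteq\cO$, and $\lambda$ induces a functional on $B/\eps B$. The form $F$ is the composition of this functional with the restriction map $S_d\to B/\eps B$. Thus $F$ vanishes on the degree $d$ part of the ideal of $Z$.

For the last assertion, take a symmetric presentation of length $r=\sbr(F)$. Dividing $\varphi$ by $\varphi(a)$ for a general $a\in V$, we get $1\in L\subseteq\cO^r$, as in Lemma~\ref{lem:general}(1). We have $\rho(\cO\cdot1,B)=1$. By Lemma~\ref{lem:stable}, $L^d$ is stable if $d\geq r-1$.
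\end{proof}

\begin{thm}\label{thm:criterion}
Let $F$ be a real or complex symmetric tensor of order $d$. If $\br(F)<h_m(F)+m$ for some $1\leq m\leq d-1$, then $\br(F)=\sbr(F)$. Over $\C$ this number also equals $\smr(F)$.
\end{thm}

\begin{proof}
Choose $p\leq q$ with $p+q=d-m$ for which the rank $h_m(F)$ is attained. Then $q\geq1$. Take $D=I$ and a partition \eqref{eq:partition} with parts of sizes $p$, $q$ and $m$. The flattening that defines $h$ factors through the surjections $V^{\otimes p}\to S_p$ and $V^{\otimes q}\to S_q$, so $h=h_m(F)$. Proposition~\ref{prop:symm} turns a presentation of length $\br(F)$ into a symmetric one. Over $\C$, the result satisfies the hypotheses of Lemma~\ref{lem:smoothable} with $\varphi=\varphi_w$ and $a=a_w$.
\end{proof}

The theorem transfers lower bounds from polynomials to tensors: for every $F$ and every $1\leq m\leq d-1$,
\[
\br(F)\ \geq\ \min\{\sbr(F),\ h_m(F)+m\}.
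\]

\begin{cor}\label{cor:hessian}
If $F$ is a form of degree $d\geq3$ in $n$ variables with nonzero Hessian determinant and $\br(F)\leq n+d-3$, then $\br(F)=\sbr(F)$.
\end{cor}

\begin{proof}
The pairing $(x,y)\mapsto F(a^{d-2}xy)$ is a nonzero multiple of the Hessian matrix at $a$. By semicontinuity of rank, $h_{d-2}(F)\geq n$. Apply Theorem~\ref{thm:criterion} with $m=d-2$.
\end{proof}

\section{Forms of border rank at most $d+1$}\label{sec:main}

Throughout this section $\kk=\C$ and $d\geq3$. We show that the forms of border rank at most $d+1$ that escape Theorem~\ref{thm:criterion} are simple enough to be treated directly.

The form $F$ is \emph{concise} if $F_v\neq0$ for all nonzero $v\in V$. In general $F$ is the pullback of a concise form on $V/\{v:F_v=0\}$, and that form is also a restriction of $F$. So the two forms have the same $\br$ and the same $\sbr$.

\subsection{The rank of the Hessian}

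We use the theorem of Gordan and Noether \cite{GN}: a concise complex form in at most four variables has nonzero Hessian determinant.

\begin{lem}\label{lem:four}
If $F$ is concise in $n$ variables, then $h_{d-2}(F)\geq\min\{n,4\}$.
\end{lem}

\begin{proof}
We first check that for $n\geq2$ the restriction of $F$ to a general hyperplane $\ker\ell$ is concise. The restriction fails to be concise exactly when there is a nonzero $v$ such that $\ell(v)=0$ and $\ell$ divides the polynomial $F_v$. Consider the variety of such pairs $([v],[\ell])$. As $F_v\neq0$, each $[v]$ occurs with finitely many $[\ell]$. Moreover $F_v$ vanishes at $v$, so $[v]$ lies on the hypersurface $F=0$. Hence the variety of pairs has dimension at most $n-2$ and does not dominate $\P(V^*)$.

Consequently $F$ has a concise restriction to a subspace of dimension $\min\{n,4\}$. By the theorem of Gordan and Noether, the Hessian matrix of $F$ has rank at least $\min\{n,4\}$ at some point. We conclude as in Corollary~\ref{cor:hessian}.
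\end{proof}

\subsection{Ternary forms}

Let $\dim V=3$ and write $F^\perp_k=\{g\in S_k:F_g=0\}$. A nonzero element of $F^\perp_2$ is called an \emph{apolar conic} of $F$.

\begin{lem}\label{lem:conic}
If $F$ has an apolar conic, then $\sbr(F)\leq d+1$.
\end{lem}

\begin{proof}
The pairs $([g],F)$ with $F_g=0$ form a vector bundle over $\P(S_2)$. So $F$ is a limit of forms that have a smooth apolar conic. Such a form lies in the span of the image of this conic under the $d$-th Veronese map. The image is a rational normal curve of degree $2d$, and every point of its span is a limit of linear combinations of $d+1$ points of the curve.
\end{proof}

For quintics, the next lemma is a theorem of Boij, Migliore, Mir\'o-Roig, Nagel and Zanello \cite{BMMNZ}. They show that in characteristic zero every standard graded Artinian Gorenstein algebra $A$ with Hilbert function $(1,3,6,6,3,1)$ has the weak Lefschetz property. In particular, multiplication by a general linear form is a bijection $A_2\to A_3$.

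\begin{lem}\label{lem:noconic}
If $d\geq5$ and $F$ has no apolar conic, then $F_a$ has no apolar conic for general $a\in V$. Consequently $h_{d-4}(F)=6$.
\end{lem}

\begin{proof}
The second assertion follows by applying the first one $d-4$ times. For $d=5$ the apolar algebra of $F$ has Hilbert function $(1,3,6,6,3,1)$, and the first assertion is the theorem just quoted.

Let $d\geq6$ and suppose that the first assertion fails. Having an apolar conic is a closed condition, so for every $a\neq0$ there is a nonzero $c_a\in S_2$ with $ac_a\in F_3^\perp$. A cubic has only finitely many linear factors up to scalars. Hence
\begin{equation}\label{eq:reducible}
\text{the cubics with a linear factor form a set of dimension at least $2$ in }\P(F_3^\perp).
\end{equation}
In particular $\dim F_3^\perp\geq3$. Write $F_3^\perp=gW$, where $W\subseteq S_e$ has no common factor and $\deg g=3-e$. Then $1\leq e\leq3$. Two general elements $f_1,f_2\in W$ define a complete intersection $Y\subseteq\P(V^*)$ of length $e^2$.

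Choose $a$ that does not divide $g$ and does not vanish at any point of $Y$. Then $c_a=gc$ for some $c\in S_{e-1}$ with $ac\in W$. Let $A$ be the algebra of functions on $Y$. Setting $a=1$ gives restriction maps $S_k\to A$, with kernel $(f_1,f_2)_k$, which are surjective for $k\geq2e-2$. The functional $F_g$ on $S_{d-3+e}$ vanishes on $WS_{d-3}$. So it descends to a functional $\gamma$ on $A$, and for every $f\in W$ the functional $f\gamma:=\gamma(f\,\cdot\,)$ vanishes on the image of $S_{d-3}$.

Suppose that $f\gamma=0$ for all $f\in W$. As $c$ and $ac$ have the same image in $A$, we get $c\gamma=0$. Then $gc$ is an apolar conic of $F$, which is excluded. So $f_3\gamma\neq0$ for some $f_3\in W$, and $S_{d-3}\to A$ is not surjective. This forces $d=6$ and $e=3$.

In this case $W=F_3^\perp$, and the image of $S_3$ is a hyperplane in the nine-dimensional space $A$. It is the kernel of $\eta:=f_3\gamma$. By the Cayley--Bacharach theorem \cite{EGH}, a cubic containing a subscheme of length eight of $Y$ contains $Y$. Thus $\ker\eta$ contains no one-dimensional ideal of $A$, and hence no nonzero ideal. In other words, $b\eta\neq0$ for all nonzero $b\in A$. It follows that $f_3$ is a unit of $A$ and that $b\gamma\neq0$ for all nonzero $b\in A$.

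The map $f\mapsto f\gamma$ therefore sends $W$ onto the line $\C\eta$, with kernel spanned by $f_1$ and $f_2$. So $W$ is the net spanned by $f_1,f_2,f_3$, and it has no base points. By Bertini's theorem its general member is smooth, which contradicts \eqref{eq:reducible}.
\end{proof}

\subsection{The theorem and its sharpness}

\begin{thm}\label{thm:main}
Let $F$ be a complex symmetric tensor of order $d\geq3$. If $\br(F)\leq d+1$, then $\br(F)=\sbr(F)=\smr(F)$.
\end{thm}

\begin{proof}
Put $r=\br(F)$. By Lemma~\ref{lem:smoothable} it suffices to show that $\sbr(F)\leq r$. We may assume that $F$ is concise in $n$ variables.

If $n\leq2$, then by Sylvester's theorem $\sbr(F)$ is the rank of the middle catalecticant \cite[\S1.3]{IK}. This is the rank of a flattening of $F$, so it is at most $r$.

If $n\geq4$, or if $n=3$ and $r\leq d$, then $r<h_{d-2}(F)+d-2$ by Lemma~\ref{lem:four}, and Theorem~\ref{thm:criterion} applies.

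It remains to consider $n=3$ and $r=d+1$. If $F$ has an apolar conic, we are done by Lemma~\ref{lem:conic}. Otherwise $F$ has a flattening of rank $6$, so $r\geq6$ and $d\geq5$. Lemma~\ref{lem:noconic} gives $h_{d-4}(F)+d-4=d+2>r$, and Theorem~\ref{thm:criterion} applies with $m=d-4$.
\end{proof}

\begin{cor}
For $r\leq d+1$, the $r$-th secant variety of the Segre variety $\P(V^*)^{\times d}$ meets the space of symmetric tensors, as a set, in the $r$-th secant variety of the Veronese variety. Moreover, $\br(F)=\sbr(F)$ whenever $\sbr(F)\leq d+2$.
\end{cor}

\begin{proof}
The first statement is a reformulation of the equality $\br(F)=\sbr(F)$ in Theorem~\ref{thm:main}. For the second, $\br(F)<\sbr(F)\leq d+2$ would contradict that theorem.
\end{proof}

The following forms are wild in the sense of Buczy\'nska and Buczy\'nski \cite{BB15}. The link between wildness and a vanishing Hessian is due to Huang, Micha\l ek and Ventura \cite{HMV}, where examples of this kind appear. We include the short verification.

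\begin{exmp}\label{ex:wild}
For $t\geq0$ consider the concise form
\[
F=\sum_{i=0}^{d-1}y_i\,x_0^ix_1^{d-1-i}+z_1^d+\dots+z_t^d
\]
in $n=d+2+t$ variables. Take pairwise independent linear forms $\ell_1,\dots,\ell_{d+2}$ in $x_0,x_1$. They satisfy a relation $\sum_sc_s\ell_s^d=0$ with all $c_s\neq0$, and their $(d-1)$-st powers span the binary forms of degree $d-1$. Hence, for suitable linear forms $\mu_s$ in the $y_i$, the first sum in $F$ is the limit of $\eps^{-1}\sum_sc_s(\ell_s+\eps\mu_s)^d$. Therefore $\br(F)=\sbr(F)=n$.

The first sum is linear in the $y_i$, so its quadratic derivatives have rank at most $4$. Together with Lemma~\ref{lem:four}, this gives $h_{d-2}(F)=4+t$. Thus
\[
\br(F)=h_{d-2}(F)+(d-2),
\]
and for $t=0$ we have $\br(F)=d+2$.

We claim that $\smr(F)>n$. Otherwise $F$ factors through the algebra $A$ of a scheme $Z$ of length at most $n$. Dehomogenizing by some $a\in V$ that vanishes nowhere on $Z$, we may write $F(v_1\cdots v_d)=\gamma(\bar v_1\cdots\bar v_d)$ for a functional $\gamma$ on $A$. By conciseness the map $V\to A$, $v\mapsto\bar v$, is injective, hence bijective. If $F(a^{d-2}vv')=0$ for all $v'\in V$, then $\gamma(\bar vA)=0$, so $F_v=0$ and $v=0$. The Hessian matrix at $a$ then has rank $n>4+t$, a contradiction.
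\end{exmp}

\section{Generalization to partially symmetric and real tensors}\label{sec:general}

Proposition~\ref{prop:symm} does not require $T$ to be symmetric in all of its arguments, nor the field to be algebraically closed. We record one consequence of each fact. Partially symmetric variants of Comon's problem are studied in \cite{GOV}.

\begin{thm}\label{thm:partial}
Let $T$ be a real or complex tensor that is symmetric in each block of a partition $I=D_1\sqcup\dots\sqcup D_e$. Suppose that every block has either one element or more than $\br(T)$ elements. Then the border rank of $T$ with respect to the corresponding Segre--Veronese variety equals $\br(T)$.
\end{thm}

\begin{proof}
Start with a presentation of length $r=\br(T)$, and let $D$ be a block with $|D|>r$. In \eqref{eq:partition}, let $P$ be empty and let $X$ consist of all but one of the elements of $D$. Then $h=1$ and $h+m=|D|>r$. So Proposition~\ref{prop:symm} makes the presentation symmetric in $D$. The maps outside $D$ are only multiplied by units during normalization, and these units can be moved back into $\lambda$. Hence we can treat the blocks one after another.
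\end{proof}

In the last statement both border ranks are taken over $\R$.

\begin{thm}\label{thm:real}
Let $F$ be a real symmetric tensor of order $d\geq3$. If $\br(F)\leq d$, then $\br(F)=\sbr(F)$. In particular, the two real border ranks of every real binary form coincide.
\end{thm}

\begin{proof}
We may assume that $F$ is concise in $n$ variables. The numbers $h_m(F)$ do not change under complexification. If $n\geq3$, then $h_{d-2}(F)+d-2>d$ by Lemma~\ref{lem:four}, and Theorem~\ref{thm:criterion} applies.

Let $n\leq2$. A real binary form of degree $d$ is a real linear combination of at most $d$ powers of real linear forms \cite{CO}. So $\br(F)\leq\sbr(F)\leq d$, and there is nothing to prove if $\br(F)=d$. If $\br(F)<d$, we apply Theorem~\ref{thm:criterion} with $m=d-1$ and $h_{d-1}(F)=1$.
\end{proof}

\end{document}
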